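\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fr}{\mathcal{F}}
\newcommand{\s}{\sigma}
\newcommand{\f}{\varphi}
\newcommand{\de}{\delta}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Gal}{\operatorname{Gal}}
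\newcommand{\per}{\mathrm{per}}

\title{A difference analog of Matzat's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic zero. Let $\s$ be the shift, a $q$-dilation, a Mahler operator, or the endomorphism of $k(x)$ given by a general rational map. We determine the absolute differential Galois group of the inversive closure of $k(x)$ together with the action of $\s$. It is the free product of an explicit solvable group and a free proalgebraic group whose basis is freely permuted by $\s$. For a general rational map the solvable factor is trivial. After a finite extension, this description applies to every rational map of infinite order other than a Latt\`es map. We deduce a characterization of the $\s$-reduced $\s$-Galois groups of linear differential equations over $k(x)$ and a result on embedding problems.
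\end{abstract}

\maketitle

\section*{Introduction}

The finite Galois extensions of a field are governed by one profinite group, the absolute Galois group. For $\C(x)$ this group is free. Freeness says much more than that every finite group is a Galois group, because it describes how all Galois extensions fit together.

The linear differential equations over a differential field are governed by one proalgebraic group, the absolute differential Galois group. Matzat's conjecture, now a theorem, asserts that this group is free for $k(x)$, where $k$ is algebraically closed of characteristic zero.

If the differential field also carries an endomorphism $\s$, one studies the algebraic relations among the solutions of a linear differential equation and their transforms under $\s$. These are measured by a difference algebraic group, the $\s$-Galois group \cite{DHW}. All $\s$-Galois groups are quotients of the absolute differential Galois group \emph{equipped with the action of $\s$}. Bachmayr and Wibmer \cite{BW} asked which $\s$-Galois groups occur over $\C(x)$. In this article we determine the absolute group with its action, the object that lies behind their question.

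Let $F=k(x)$ and $\s(f)=f\circ\f$ for a nonconstant $\f\in k(x)$. The inversive closure $K=\bigcup_n\s^{-n}(F)$ is algebraic over $F$, and equals $F$ if $\deg\f=1$. Its absolute differential Galois group $\Gamma$ carries an automorphism induced by $\s$, well defined up to an inner automorphism. We consider four cases. In each of them we single out a quotient $E$ of $\Gamma$, the Galois group of a family of elementary functions. Here $D(X)$ is the diagonalizable group with character group $X$.
\begin{itemize}
\item[(S)] $\f=x+1$. The functions are $e^f$ with $f\in k[x]$, and $E=D(k[x]/k)$.
\item[(Q)] $\f=qx$, with $q\in k^\times$ not a root of unity. The functions are $\log x$, $x^\alpha$ with $\alpha\in k$, and $e^f$ with $f\in k[x^\Q]$. So $E=\big(D(k[x^\Q]/k)\rtimes D(k/\Z)\big)\times\Ga$.
\item[(M)] $\f=x^d$ with $|d|\geq2$. The functions are $\log x$ and $x^\alpha$ with $\alpha\in k$. So $E=D(k/\Z[1/d])\times\Ga$, with $\s(g)=g^d$.
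\item[(G)] $\deg\f\geq 2$ and $K$ has no nontrivial finite $\s$-field extension. Here $E=1$.
\end{itemize}
A general rational map belongs to case (G), see Remark \ref{rem: general}. Let $\Fr(Y)$ denote the free proalgebraic group on a set $Y$, and let $I$ be a set of cardinality $|k|$.

\begin{thm*}[Theorem \ref{thm: main}]
In each of the four cases there is an isomorphism
$$\Gamma\simeq E*\Fr(I\times\Z)$$
under which $\s$ acts on $E$ in the natural way and on the basis by $(i,n)\mapsto(i,n+1)$.
\end{thm*}

For the shift, the theorem has the following meaning. Differential modules over $k(x)$ form a tensor category equivalent to that of finite-dimensional vector spaces with a grading by $k[x]/k$ and a family $(g_a)_{a\in k}$ of linear automorphisms, almost all trivial and subject to no relation. The substitution $x\mapsto x+1$ shifts the grading and the labels $a$. As in Matzat's conjecture, the equivalence is not canonical.

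Every map of infinite order that is not a Latt\`es map reduces to one of the four cases after a finite extension of $K$, while for Latt\`es maps no decomposition of this kind exists (Section \ref{sec: main}). The theorem also yields a group theoretic characterization of the $\s$-reduced $\s$-Galois groups over $k(x)$ (Corollary \ref{cor: inverse}). In cases (S) and (Q) these are all the $\s$-Galois groups. In cases (M) and (G) we do not treat the groups that are not $\s$-reduced.

The usual proof of freeness starts by solving all embedding problems. This route is closed here, since many $\s$-equivariant embedding problems have no solution. We use instead a criterion (Theorem \ref{thm: criterion}) that recognizes $E*\Fr(I\times\Z)$ among proalgebraic groups with an automorphism. Its two essential conditions concern the representations fixed by a power of $\s$ and the action of $\s$ on first cohomology groups. For $\Gamma$, the second condition reduces to statements about divisors and partial fractions.

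\medskip

The earlier work on these questions falls into three parts.

\subsection*{Galois theory of polynomials}
Douady \cite{Dou} deduced the freeness of the absolute Galois group of $\C(x)$ from Riemann's existence theorem. Our theorem contains an equivariant version of his result (Corollary \ref{cor: profinite}). To compare two profinite groups we use the fundament series, whose theory, without an automorphism, is developed by Haran \cite{Har}.

\subsection*{Galois theory of linear differential equations}
The inverse problem was solved over $\C(x)$ in \cite{TT} and over $k(x)$ in \cite{Hart}. Free proalgebraic groups were introduced in \cite{Wfree}. Matzat's conjecture was proved in \cite{BHHW} for $k$ of infinite transcendence degree, and by Feng and Wibmer \cite{FW} in general. We use their theorem as an input. For regular singular equations see \cite{BeW} and the references there. None of these results takes an endomorphism of the base field into account.

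\subsection*{$\s$-Galois theory of linear differential equations}
The closest earlier work is \cite{BW}. It shows, for $\C(x)$ with the shift, that linear algebraic groups are $\s$-Galois groups, that $\s$-Galois groups are $\s$-reduced and $\s$-connected, and that the proper nontrivial $\s$-closed subgroups of $\Ga$ do not occur. Sch\"afke and Singer \cite{SS} classified the differential modules that are invariant under the shift, a dilation or a Mahler operator, and we use their classification. The Galois theory of linear \emph{difference} equations has its own inverse problem, see \cite{Feng}. That is a different theory, and it is not considered here.

\medskip

Section 1 collects preliminaries. Section 2 isolates four properties of $E*\Fr(I\times\Z)$, and Section 3 shows that they characterize this group. They are verified for $\Gamma$ in Section 4. The main theorem and the remaining rational maps are treated in Section 5, and Section 6 gives the applications to $\s$-Galois groups.

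\section{Basics on proalgebraic groups with an automorphism}

Throughout, $k$ is an algebraically closed field of characteristic zero, $\kappa=|k|$, and $I$ is a set of cardinality $\kappa$.

\subsection{Free products and projective groups}
A \emph{proalgebraic group} is an affine group scheme over $k$. It is \emph{algebraic} if it is of finite type. We identify these groups with their groups of $k$-points. Subgroups are closed, epimorphisms are quotient maps, and generation refers to closed subgroups. In this sense algebraic groups are finitely generated \cite[Lemma 5.13]{PS}. We write $G^o$, $\pi_0(G)$, $R_u(G)$ and $X(G)$ for the identity component, the component group, the unipotent radical and the character group of $G$.

A \emph{$\s$-group} is a proalgebraic group with an automorphism $\s$. Then $\s$ acts on normal subgroups, on isomorphism classes of modules, and on similar objects. Such an object is \emph{periodic} if it is fixed by $\s^m$ for some $m\geq1$, and \emph{aperiodic} otherwise.

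Let $E$ be a proalgebraic group and $Y$ a set. Consider the finite-dimensional representations of $E$ equipped with a family of linear automorphisms indexed by $Y$, almost all equal to the identity. The Tannaka group of this category is $E*\Fr(Y)$. A morphism $E*\Fr(Y)\to G$ is the same as a morphism $E\to G$ together with a family $(g_y)_{y\in Y}$ in $G$ that has only finitely many nontrivial members in each algebraic quotient of $G$. For $E=1$ we obtain the free group $\Fr(Y)$ of \cite{Wfree}. Killing $Y$ makes $E*\Fr(Y)$ a group over $E$. If $E$ is a $\s$-group, then so is $E*\Fr(I\times\Z)$, with $\s(i,n)=(i,n+1)$.

A proalgebraic group $G$ is \emph{projective} if morphisms from $G$ lift along epimorphisms. By Zorn's lemma it suffices to test epimorphisms of algebraic groups, see \cite{BLMM}. Every algebraic group has a finite subgroup meeting all components \cite[Lemme 5.11]{BS}, so a projective profinite group is also projective in this sense. Hence, if $G$ is projective, then so is $\pi_0(G)$, and $G\simeq G^o\rtimes\pi_0(G)$.

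\begin{Def}
A proalgebraic group $G$ is \emph{rich} if it is projective, $\dim_k k[G]\leq\kappa$, and the following holds. Let $B$ be an algebraic group acting on an algebraic group $C$, where either $C$ is connected or both groups are finite. Then every epimorphism $G\to B$ lifts to an epimorphism $G\to C^\kappa\rtimes B$.
\end{Def}

The bound on $\dim_k k[G]$ implies that a subgroup of $G$ has at most $\kappa$ morphisms to a given algebraic group. So all multiplicities counted below are at most $\kappa$, and only lower bounds need proof.

\begin{Def}
A proalgebraic group $E$ is \emph{elementary} if $\pi_0(E)$ is procyclic and torsion-free, and $E^o=D(X)\times U_E$, where $X$ is a $\Q$-vector space of dimension at most $\kappa$ and $U_E$ is $1$ or $\Ga$.
\end{Def}

\begin{lem}\label{lem: rich}
An elementary group $E$ is projective, and $E*\Fr(Y)$ is rich if $|Y|=\kappa$.
\end{lem}
\begin{proof}
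Let $G\to B$ be an epimorphism of algebraic groups and $E\to B$ a morphism, which we may assume to be surjective. Then $B^o=T_B\times U_B$ is commutative, with $T_B$ a torus and $U_B$ unipotent. A maximal torus $T$ of $G$ maps onto $T_B$. By the conjugacy of maximal tori in the preimage of $T_B$, the normalizer of $T$ maps onto $B$. Replacing $G$ by this normalizer, we have $G^o=T\times U_G$ with $U_G$ unipotent.

As $\pi_0(E)$ is projective, we can write $E=E^o\rtimes\pi_0(E)$ and lift $\pi_0(E)\to B$ to $G$. Then $\pi_0(E)$ acts on $T$ and $U_G$ through a finite quotient. By Maschke's theorem, the map $X(T_B)\to X(E^o)$ extends equivariantly to $X(T)$, and $\operatorname{Lie}U_E\to\operatorname{Lie}U_B$ lifts equivariantly to $\operatorname{Lie}U_G$. Since $\dim U_E\leq1$, this defines a $\pi_0(E)$-equivariant lift $E^o\to T\times U_G$. So $E$ is projective.

It follows that $E*\Fr(Y)$ is projective. It has at most $\kappa$ representations, which gives the bound on its coordinate ring. Given an epimorphism $\beta$ onto $B$, choose $\kappa$ disjoint finite sets of basis elements killed by $\beta$, and map the $j$-th set onto generators of the $j$-th copy of $C$. On $E$ and on the other basis elements use $\beta$. This defines the required epimorphism.
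\end{proof}

\subsection{Induced modules and induced extensions}
The letter $\FF$ stands for one of the fields $\FF_p$, $\Q$, $k$. An \emph{$H$-module} over $\FF_p$ or $\Q$ is a discrete $\pi_0(H)$-module, and over $k$ it is a rational representation of $H$. A module $V$ has a dual commutative proalgebraic group $V^\vee$ with an action of $H$, namely $\Hom(V,\FF_p)$, $D(V)$ or $\Hom_k(V,k)$.

Let $H$ be a $\s$-group. A \emph{$\s$-module} is a semisimple $H$-module $V$ with a linear bijection $\s$ such that
\begin{equation}\label{eq: semilinear}
h\cdot\s(v)=\s(\s(h)\cdot v)\qquad(h\in H,\ v\in V).
\end{equation}
We write $V_\per$ for the sum of its periodic simple submodules. We call $V$ \emph{induced} from a submodule $V_0$ if $V=\bigoplus_{n\in\Z}\s^nV_0$. We call $V$ \emph{free} if it is induced from a direct sum of $\kappa$ copies of each periodic simple module.

The following argument with two filtrations is akin to the decomposition of group codes into granules in \cite{FT}.

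\begin{lem}\label{lem: two filtrations}
Let $V$ be a $\s$-module with submodules $V^+,V^-$ such that
$$\s V^+\subseteq V^+,\quad \s^{-1}V^-\subseteq V^-,\quad V^+\cap V^-=0,\quad \bigcup_{n\in\Z}\s^nV^+=V=\bigcup_{n\in\Z}\s^nV^-.$$
Then $V$ and $V_\per$ are induced.
\end{lem}
\begin{proof}
The hypothesis passes to $V_\per$, so it suffices to treat $V$. Put $V_{a,b}=\s^aV^+\cap\s^bV^-$. These modules exhaust $V$, and they vanish for $b\leq a$. For $n\geq1$ choose a complement $C_n$ of $V_{1,n}+V_{0,n-1}$ in $V_{0,n}$. Induction on $b-a$ shows that the modules $\s^aC_{b-a}\subseteq V_{a,b}$ span $V$.

Suppose $\sum c_{a,b}=0$ with $c_{a,b}\in\s^aC_{b-a}$ not all zero. Among the nonzero terms take $a$ minimal, and then $b$ maximal for this $a$. We get $c_{a,b}=u+w$ with $u\in V_{a,b-1}$ and $w\in\s^{a+1}V^+$. Then $w=c_{a,b}-u\in\s^bV^-$. So $c_{a,b}\in V_{a,b-1}+V_{a+1,b}$, a contradiction. Hence $V$ is induced from $\bigoplus_nC_n$.
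\end{proof}

\begin{lem}\label{lem: coinduction}
Let $G\to H$ be an equivariant epimorphism of $\s$-groups whose kernel is a direct product $\prod_{n\in\Z}\s^n(C)$, with $C$ normal in $G$. Put $G_0=G/\prod_{n\neq0}\s^n(C)$. Then the extension $G_0\to H$ determines $G$ up to an equivariant isomorphism over $H$.
\end{lem}
\begin{proof}
Let $p\colon G\to G_0$ and $\alpha\colon G_0\to H$ be the projections. The map $g\mapsto(p(\s^ng))_n$ is a morphism from $G$ to
$$\{(g_n)\in G_0^\Z\mid\alpha(g_n)=\s^n(\alpha(g_0))\text{ for all }n\}.$$
Both groups are extensions of $H$, and the map is an isomorphism on the kernels. So it is an isomorphism, and it turns $\s$ into the shift.
\end{proof}

Let $N$ be a normal subgroup of $G$, and assume that $G$ is profinite or that $N$ is prounipotent. Let $N^\flat\leq N$ be the smallest normal subgroup of $G$ such that $N/N^\flat$ is a direct product of minimal normal subgroups of $G/N^\flat$. It is the intersection of the maximal proper $G$-normal subgroups of $N$. In the prounipotent case the factors are irreducible representations of $G$. The \emph{fundament series} of $N$ is given by $N_0=N$ and $N_{i+1}=N_i^\flat$, cf.\ \cite{Har}. A quotient of a product of minimal normal subgroups is again such a product. Therefore
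\begin{equation}\label{eq: fundament}
f(N_i)=f(N)_i\quad\text{and}\quad(N\times N')_i=N_i\times N_i'
\end{equation}
for every epimorphism $f$ defined on $G$ and all normal subgroups $N,N'$ with $N\cap N'=1$. In an algebraic group the series reaches $1$. So $\bigcap_iN_i=1$ in general.

\subsection{The absolute group}\label{subsec: absolute}
Let $F=k(x)$, $\de=\frac{d}{dx}$ and $\s(f)=f\circ\f$, so that $\de\s=\f'\s\de$. Let $\widetilde F$ be the Picard-Vessiot extension for the family of all linear differential equations over $F$, see \cite[Ch.~10]{PS}. It contains an algebraic closure $\overline F$, and it plays the same role for every field between $\s(F)$ and $\overline F$. Hence $\s\colon F\to\s(F)$ extends to an automorphism of $\widetilde F$ with $\de\s=\f'\s\de$. We fix an arbitrary such extension and put
$$K_n=\s^{-n}(F)=k(x_n),\quad K=\bigcup_{n\geq0}K_n,\quad\Gamma_n=\Gal(\widetilde F/K_n),\quad\Gamma=\Gal(\widetilde F/K)=\bigcap_n\Gamma_n.$$
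Here $x_n=\s^{-n}(x)$, so $\f(x_{n+1})=x_n$. The rule $\s(g)=\s^{-1}g\s$ maps $\Gamma_n$ onto $\Gamma_{n+1}$ and makes $\Gamma$ a $\s$-group. All these groups have the same identity component. A differential module over $K$ is defined over some $K_n$. So every representation of $\Gamma$ extends to $\Gamma_n$ for large $n$, and by compactness of $\pi_0(\Gamma_0)$ we can arrange that the image does not change.

We will use the following two theorems.

\begin{thm}[Feng--Wibmer \cite{FW}]\label{thm: FW}
The absolute differential Galois group of a one-variable function field over $k$ is free on a set of cardinality $\kappa$.
\end{thm}

\begin{thm}[Douady \cite{Dou}, see {\cite[Ch.~9]{Jar}} for general $k$]\label{thm: Douady}
The absolute Galois group of $k(x)$ is a free profinite group with a basis $(g_a)_{a\in k}$ converging to $1$, where $g_a$ generates an inertia group above $a$.
\end{thm}

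\section{Free products with a shifted basis}

In this section and the next, $E$ is an elementary $\s$-group and $\Gamma\to E$ is any equivariant epimorphism of $\s$-groups. We put
$$N=\ker(\Gamma\to E),\quad U=R_u(N),\quad\pi=\pi_0(\Gamma),\quad M=\ker(\pi\to\pi_0(E)).$$
Since $X(E^o)$ is divisible, $E^o$ has no nontrivial finite connected covering group. Hence $N\cap\Gamma^o=N^o$ and $M=\pi_0(N)$.

The groups $\Hom(N,\FF_p)$, $X(N)\otimes\Q$ and $\Hom(N,\Ga)$ are $E$-modules over $\FF=\FF_p$, $\Q$ and $k$, respectively. Let $V_\FF(\Gamma)$ be the sum of the periodic simple submodules. It is a $\s$-module via $v\mapsto v\circ\s$. As $\pi_0(E)$ is procyclic, all simple $E$-modules over $\FF_p$ and $\Q$ are periodic. Up to torsion, the characters of a group are the invariant characters of its identity component, and $X(-)\otimes\Q$ is exact on connected groups. Thus
\begin{equation}\label{eq: VQ}
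V_\Q(\Gamma)=\big((X(\Gamma^o)\otimes\Q)/X(E^o)\big)^M=(X(N\Gamma^o)\otimes\Q)/X(E^o).
\end{equation}

A \emph{type} over a quotient $H$ of $\pi$ is an isomorphism class of pairs $(S,\rho)$ of the following kind. The group $S$ is a finite power of a nonabelian simple group, which is either finite or a connected adjoint algebraic group, and $\rho\colon H\to\Out(S)$ permutes the simple factors transitively. A \emph{realization} of the type is the kernel of a morphism $\Gamma\to\Aut(S)$ that lifts $\rho$ and whose image contains $S$. Note that $S$ is the only minimal normal subgroup of this image.

We consider four conditions.
\begin{itemize}
\item[(A)] $\Gamma$ is rich.
\item[(B)] Every periodic irreducible representation of $\Gamma$ factors through $E$.
\item[(C)] The $\s$-module $V_\FF(\Gamma)$ is free for every $\FF$.
\item[(D)] The realizations of any type over $\pi_0(E)$ meet $\kappa$ different $\s$-orbits.
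\end{itemize}
Let $Y=I\times\Z$ and $\Gamma'=E*\Fr(Y)$. The objects attached to $\Gamma'$ are marked with a prime.

\begin{prop}\label{prop: model}
The group $\Gamma'$ satisfies {\rm(A)--(D)}.
\end{prop}
\begin{proof}
Condition (A) is Lemma \ref{lem: rich}. The basis elements that act nontrivially in a periodic representation form a finite set stable under a power of $\s$. This set is empty, which proves (B).

Let $C$ be a commutative algebraic group with an action of $E$. Since $\Gamma'=N'\rtimes E$, the $E$-equivariant morphisms $N'\to C$ correspond to the morphisms $\Gamma'\to C\rtimes E$ over $E$ that are the identity on $E$. Hence
$$\Hom_E(N',C)=\bigoplus_{y\in Y}C(k),$$
naturally in $C$. We apply this to $C=A^\vee$ for a simple module $A$ over $\FF_p$ or $k$. For $A$ over $\Q$ we take the torus defined by a lattice in $A$ and tensor with $\Q$. We obtain $V_\FF(\Gamma')=\bigoplus_{y\in Y}V_y$, where each $V_y$ contains every periodic simple module, and $\s V_y=V_{\s^{-1}y}$. This proves (C).

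For (D), lift $\rho$ to a morphism $E\to\Aut(S)$. Choose $\kappa$ disjoint, sufficiently large finite subsets $J$ of $I$. For each $J$, map $J\times\{0\}$ onto generators of $S$ and the other basis elements to $1$. The resulting realizations lie in different orbits.
\end{proof}

We need one more property of $\Gamma'$. It does not have to be checked for $\Gamma$.

\begin{lem}\label{lem: layers}
Let $(M'_i)$ and $(U'_i)$ be the fundament series of $M'$ in $\pi'$ and of $U'$ in $\Gamma'$. If $V$ is $\Hom(M_i'/M_{i+1}',\FF_p)$ or $\Hom(U_i'/U_{i+1}',\Ga)$, then $V_\per$ is induced.
\end{lem}
\begin{proof}
We treat $U'$. The proof for $M'$ is the same, after passing to component groups. For $J\subseteq Y$ let $\Gamma^J=E*\Fr(J)$ be the quotient of $\Gamma'$ obtained by killing $Y\smallsetminus J$, with its subgroups $N^J$ and $U^J$. By \eqref{eq: fundament}, $U_i'$ maps onto $U_i^J$ for all $i$. So $V^J=\Hom(U^J_i/U^J_{i+1},\Ga)$ is a submodule of $V$. It increases with $J$, and $\s V^J=V^{\s^{-1}J}$. Every $v\in V$ factors through the image of $U_i'$ in an algebraic quotient of $\Gamma'$, so it lies in $V^J$ for a finite $J$.

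Let $J=I\times\Z_{\leq0}$ and $\bar J=I\times\Z_{>0}$. The group $N^J$ is generated by the $E$-conjugates of $J$, and likewise for $\bar J$. So $\Gamma'\to\Gamma^J\times_E\Gamma^{\bar J}$ is surjective. It maps $U'$ onto $U^J\times U^{\bar J}$, and therefore $U_i'$ onto $U_i^J\times U_i^{\bar J}$ by \eqref{eq: fundament}. Hence $V^J\cap V^{\bar J}=0$, and Lemma \ref{lem: two filtrations} applies with $V^+=V^J$ and $V^-=V^{\bar J}$.
\end{proof}

\section{A freeness criterion}

\begin{thm}\label{thm: criterion}
Let $\Gamma\to E$ be an equivariant epimorphism of $\s$-groups with $E$ elementary. Then $\Gamma$ is isomorphic to $E*\Fr(I\times\Z)$, as a $\s$-group over $E$, if and only if it satisfies {\rm(A)--(D)}.
\end{thm}

The conditions are necessary by Proposition \ref{prop: model}. For the rest of the section we assume that $\Gamma$ satisfies them. We will lift the identity of $E$ successively to equivariant isomorphisms
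$$\pi\times_{\pi_0(E)}E\simeq\pi'\times_{\pi_0(E)}E,\qquad\Gamma/U\simeq\Gamma'/U',\qquad\Gamma\simeq\Gamma'.$$
Whatever we deduce from (A)--(D) holds for both $\Gamma$ and $\Gamma'$.

\subsection{Two lemmas}

\begin{lem}\label{lem: types}
\begin{enumerate}[\rm(i)]
\item Every periodic open normal subgroup of $\Gamma$ contains $N$. In particular, periodic types and periodic simple modules over $\FF_p$ or $\Q$ factor through $\pi_0(E)$.
\item No realization is periodic. The realizations of any type over $\pi$ meet exactly $\kappa$ orbits of $\s$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) A power of $\s$ permutes the finitely many irreducible representations of the quotient. So they factor through $E$ by (B).

(ii) Suppose that a realization of $(S,\rho)$ is periodic. If $S$ is finite, then by (i) the abelian group $\pi_0(E)$ has a nonabelian quotient. If $S$ is connected, then $\operatorname{Lie}S$ is a periodic irreducible representation, and by (B) the commutative group $E^o$ maps onto $S$. Both are absurd.

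Lift $\rho$ to an epimorphism from $\pi$ onto a finite subgroup $B$ of $\Aut(S)$, and then to an epimorphism $\Gamma\to S^\kappa\rtimes B$. Composing the $\kappa$ projections with $S\rtimes B\to\Aut(S)$ gives $\kappa$ different realizations. If the type is aperiodic, they lie in different orbits. If it is periodic, we use (i) and (D).
\end{proof}

Let $G$ be an extension of $H$ by $V^\vee$, where $V$ is a semisimple module over $\FF_p$ or $k$. For a simple module $A$, pushing out the extension gives an $\End(A)$-linear map
$$t_A\colon\Hom_H(V^\vee,A)\to H^2(H,A).$$
Its source is the multiplicity space of the dual of $A$ in $V$.

\begin{lem}\label{lem: abelian}
Let $G\to H$ and $G'\to H$ be equivariant epimorphisms of $\s$-groups, with kernels dual to $\s$-modules $V$ and $V'$ over $\FF_p$ or $k$. Assume that all $t_A$ and $t'_A$ are surjective, and that $\ker t_A$ and $\ker t_A'$ have the same dimension for aperiodic $A$. Assume moreover one of the following.
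\begin{enumerate}[\rm(a)]
\item $H^2(H,A)=0$ for periodic $A$, and $V_\per$ and $V'_\per$ are free.
\item $t_A$ and $t'_A$ are bijective for periodic $A$, and $V'_\per$ is induced.
\end{enumerate}
Then $G$ and $G'$ are equivariantly isomorphic over $H$.
\end{lem}
\begin{proof}
It suffices to find submodules $V_0$ and $V_0'$ from which $V$ and $V'$ are induced, and an isomorphism $V_0\simeq V_0'$ compatible with the maps $t_A$ and $t'_A$. Indeed, a decomposition of $V_0$ into simple modules then exhibits the extensions of $H$ by $V_0^\vee$ and by $(V_0')^\vee$ as the same fibre product, and Lemma \ref{lem: coinduction} applies. We treat the aperiodic and the periodic part separately.

Choose one simple module from each aperiodic orbit. The aperiodic parts are induced from the corresponding isotypic components. These can be matched, because $t_A$ and $t_A'$ are surjections with kernels of equal dimension.

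For the periodic parts the claim is clear in case (a). In case (b) there is a unique isomorphism $V_\per\simeq V'_\per$ compatible with the maps $t_A$ and $t_A'$. By uniqueness it commutes with $\s$. We use it to transport to $V_\per$ a submodule from which $V'_\per$ is induced.
\end{proof}

\subsection{The component group}
Let $(M_i)$ be the fundament series of $M$ in $\pi$ and let $H_i=\pi/M_i$. Then $H_0=\pi_0(E)=H_0'$. Suppose that $H_j$ and $H_j'$ have been identified, compatibly and equivariantly, for $j\leq i$. The group $M_i/M_{i+1}$ is the product of its nonabelian part and of an elementary abelian $p$-part for each prime $p$. So $H_{i+1}$ is the fibre product of the corresponding extensions of $H_i$, and we may compare these one at a time.

Call a simple module or a type over $H_i$ \emph{old} if $i\geq1$ and it factors through $H_{i-1}$, and \emph{new} otherwise. We use the following observation.
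\begin{itemize}
\item[$(*)$] Let $i\geq1$, and let $f$ be an epimorphism from $\pi$ onto a finite group that has only one minimal normal subgroup $C$. Then $f(M_i)=1$ if and only if $f(M_{i-1})\subseteq C$.
\end{itemize}
Indeed, $f(M_i)=f(M_{i-1})^\flat$ is trivial if and only if $f(M_{i-1})$ is a product of minimal normal subgroups.

\medskip

\emph{The nonabelian part.} This is a product of minimal normal subgroups of $H_{i+1}$. Taking centralizers identifies these factors with those realizations of finite types over $H_i$ that, viewed in $\pi$, do not contain $M_i$. These are precisely the realizations of the new finite types. For $i\geq1$ this follows from $(*)$, and for $i=0$ it holds because $H_0$ is abelian.

Choose one type from each $\s$-orbit of new finite types. By Lemma \ref{lem: types}, $\s$ permutes the factors freely, and there is a set of orbit representatives consisting of $\kappa$ factors of each chosen type. Let $C$ be their product. An extension by a group with trivial centre is determined by the outer action. So the extension $G_0\to H_i$ of Lemma \ref{lem: coinduction} is the same for $\pi$ and $\pi'$, and the lemma gives the required isomorphism.

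\medskip

\emph{The $p$-part.} Here $V=\Hom(M_i/M_{i+1},\FF_p)$. Since $\pi$ is projective, every simple $H_i$-module $A$ gives an exact sequence
\begin{equation}\label{eq: five}
0\to H^1(H_i,A)\to H^1(\pi,A)\to\Hom_\pi(M_i,A)\xrightarrow{t_A}H^2(H_i,A)\to0.
\end{equation}
If $i=0$, all simple modules are periodic, $H^2(H_0,A)=0$, and $V=V_{\FF_p}(\Gamma)$ is free by (C). So Lemma \ref{lem: abelian}(a) applies.

Let $i\geq1$. If $A$ is old, a $1$-cocycle of $\pi$ restricts to a $\pi$-homomorphism $M_{i-1}\to A$, and this kills $M_i$. So $t_A$ is bijective. If $A$ is new, let $B$ be the image of $\pi$ in $\Aut(A)$ and choose an epimorphism $\pi\to A^\kappa\rtimes B$ over $B$. Every nontrivial finite $\End(A)$-linear combination of the coordinates gives an epimorphism $\pi\to A\rtimes B$. By $(*)$ it is nontrivial on $M_i$. So $\ker t_A$ has dimension $\kappa$. Periodic modules are old by Lemma \ref{lem: types}(i), and $V'_\per$ is induced by Lemma \ref{lem: layers}. Thus Lemma \ref{lem: abelian}(b) applies.

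\medskip

We have obtained an equivariant isomorphism $H_{i+1}\simeq H'_{i+1}$ over $H_i$. In the limit $\pi\simeq\pi'$ over $\pi_0(E)$, and from now on we identify these groups.

\subsection{The reductive part}
Recall that $\Gamma\simeq\Gamma^o\rtimes\pi$. A $\pi$-stable lattice in $X(\Gamma^o)$, with torus $T$, gives an epimorphism $\Gamma\to T\rtimes\pi$. It lifts along the endomorphism of $T\rtimes\pi$ that raises the elements of $T$ to the $n$-th power. So the torsion-free group $X(\Gamma^o)$ is a $\Q$-vector space.

The adjoint quotient of $\Gamma^o/R_u(\Gamma)$ is a product of simple groups. Collecting the factors into $\pi$-orbits, we write it as $\prod_RS_R$, where $R$ runs through the realizations of the connected types over $\pi$. The extension of $\pi$ by $S_R$ obtained from $\Gamma$ is determined by the outer action. It is therefore $S_R\rtimes\pi$, with $\pi$ acting by automorphisms that preserve a pinning. By projectivity, $\Gamma\to S_R\rtimes\pi$ lifts to $\widetilde S_R\rtimes\pi$, where $\widetilde S_R$ is the simply connected cover. These lifts give a retraction of the canonical morphism $\prod_R\widetilde S_R\to\Gamma^o/R_u(\Gamma)$, whose image is the derived group. As $U=N\cap R_u(\Gamma)$, we find
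\begin{equation}\label{eq: reductive}
\Gamma^o/U=U_E\times D(X(\Gamma^o))\times\prod_R\widetilde S_R.
\end{equation}
So $\Gamma/U$ is an extension of $H=\pi\times_{\pi_0(E)}E$ by $D(V)\times\prod_R\widetilde S_R$, where $V=X(\Gamma^o)/X(E^o)$.

By Lemma \ref{lem: types}(i) and \eqref{eq: VQ} we have $V_\per=V_\Q(\Gamma)$, which is free by (C). An aperiodic simple module does not occur in $X(E^o)$. It occurs $\kappa$ times in $X(\Gamma^o)$, by (A) applied to a torus. Hence $V$ is induced from a submodule $V_0$ whose isomorphism class can be taken to be the same for $\Gamma$ and $\Gamma'$.

Choose one type from each $\s$-orbit of connected types over $\pi$. By Lemma \ref{lem: types}, $\s$ permutes the $R$ freely, and there is a set $\mathcal R$ of orbit representatives consisting of $\kappa$ realizations of each chosen type. We apply Lemma \ref{lem: coinduction} with $C=D(V_0)\times\prod_{R\in\mathcal R}\widetilde S_R$. Lift $V_0$ to a $\pi$-submodule of $X(\Gamma^o)$. Then \eqref{eq: reductive} shows that $G_0$ is the fibre product over $\pi$ of $H$, of $D(V_0)\rtimes\pi$, and of the groups $\widetilde S_R\rtimes\pi$ with $R\in\mathcal R$. This description is the same for $\Gamma'$. Hence $\Gamma/U\simeq\Gamma'/U'$, equivariantly and over $H$.

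\subsection{The unipotent radical}
Let $(U_i)$ be the fundament series of $U$ in $\Gamma$, and now put $H_i=\Gamma/U_i$. We have identified $H_0$ with $H_0'$. All irreducible representations $A$ of $\Gamma$ factor through $H_0$. Suppose that $H_i=H_i'$, and let $V=\Hom(U_i/U_{i+1},\Ga)$. The sequence \eqref{eq: five} holds in rational cohomology, with $\Gamma$ and $U_i$ in place of $\pi$ and $M_i$.

Let $i=0$. As $R_u(H_0)\simeq U_E$ has dimension at most one, we have $H^2(H_0,A)=0$ and $\dim H^1(H_0,A)\leq1$. By (A), $H^1(\Gamma,A)$ has dimension $\kappa$, and therefore so does $\ker t_A$. If $A$ is periodic, it is an $E$-module by (B). Then $H^1(H_0,A)=H^1(E,A)$, because $N/U$ has no nonzero morphism to a vector group. Also $H^2(E,A)=0$. Hence
$$\Hom_\Gamma(U,A)=H^1(\Gamma,A)/H^1(E,A)=\Hom_\Gamma(N,A).$$
So restriction identifies $V_k(\Gamma)$ with $V_\per$. By (C), Lemma \ref{lem: abelian}(a) applies.

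For $i\geq1$, every $1$-cocycle of $\Gamma$ with values in $A$ vanishes on $U_1$. So all $t_A$ are bijective. By Lemma \ref{lem: layers}, Lemma \ref{lem: abelian}(b) applies.

In both cases $H_{i+1}\simeq H_{i+1}'$, equivariantly and over $H_i$. Passing to the limit gives $\Gamma\simeq\Gamma'$ and proves Theorem \ref{thm: criterion}. \qed

\section{Building blocks}

We return to the group $\Gamma=\Gal(\widetilde F/K)$ of Section \ref{subsec: absolute}, with $\f$ in one of the cases (S), (Q), (M), (G), and verify (A)--(D).

The Galois closure of a finite $\s$-field extension of $K$ is stable under every extension of $\s$ to $\overline F$. The compositum of the translates of a periodic finite Galois extension is $\s$-stable. So the hypothesis in (G) says that $\Gamma$ has no proper periodic open normal subgroup. It fails for $\f=x^d$, because of the extensions $K(x^{1/n})$ with $n$ prime to $d$.

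Two points $a,b\in\PP^1(k)$ lie in the same \emph{grand orbit} if $\f^m(a)=\f^n(b)$ for some $m,n\geq0$. Let $Z$ be the union of the infinite grand orbits. If $\deg\f\geq2$, the Riemann-Hurwitz formula shows that at most two points lie outside $Z$, and that there are two only if $\f$ is conjugate to a power map. So in case (G), after a change of coordinate, either $Z=\PP^1(k)$, or $Z=k$ and $\f$ is a polynomial. We have $Z=k$ in case (S), and $Z=k^\times$ in cases (Q) and (M).

We call an infinite grand orbit without critical points \emph{ordinary}, and we use the same word for its points. The extension $K/K_n$ is unramified above $x_n=a$ if $a$ is ordinary. There are $\kappa$ ordinary grand orbits. This is clear for uncountable $k$. For countable $k$, note that the points of finitely many grand orbits have degrees, over a suitable finitely generated field, with no prime factor exceeding $\deg\f$. But $2^{1/\ell}$ has degree $\ell$ over this field for all large primes $\ell$.

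\subsection{The elementary quotient}
Define a field $L$ and subgroups $P\subseteq L$ and $\Lambda\subseteq L^\times$ as follows.
$$\begin{array}{c|cccc}
&\text{(S)}&\text{(Q)}&\text{(M)}&\text{(G)}\\ \hline
L&K&k(x^\Q)&k(x^\Q)&K\\
P&k[x]&k[x^\Q]&k&k\\
\Lambda&k^\times&k^\times x^\Q&k^\times x^\Q&k^\times
\end{array}$$
Let $K^{\rm el}\subseteq\widetilde F$ be generated over $L$ by all $e^f$, $u^\alpha$ and $\log u$ with $f\in P$, $u\in\Lambda$ and $\alpha\in k$. This field is stable under $\Gamma$ and $\s^{\pm1}$, and $E=\Gal(K^{\rm el}/K)$ is the $\s$-group of the introduction. We put $H=\Gal(L/K)$ and $\Delta=L^\times/\Lambda$. The group $H$ is $1$, $\widehat\Z$ or $\prod_{\ell\nmid d}\Z_\ell$.

The characters and the additive characters of $\Gamma_L=\Gal(\widetilde F/L)$ are given by $\Omega_{L/k}/d\log L^\times$ and $\Omega_{L/k}/dL$. As $L$ is a union of rational function fields, partial fractions give $\Omega_{L/k}=dL\oplus(k\otimes L^\times/k^\times)$, where $\alpha\otimes u$ stands for $\alpha\,du/u$. Hence
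\begin{equation}\label{eq: characters}
X(\Gamma_L)=L/k\ \oplus\ (k/\Z)\otimes(L^\times/k^\times),\qquad\Hom(\Gamma_L,\Ga)=k\otimes(L^\times/k^\times).
\end{equation}
The commutative group $\Gal(K^{\rm el}/L)$ is described by the same formulas with $P$ and $\Lambda$ in place of $L$ and $L^\times$. Since $\Lambda/k^\times$ is $0$ or $\Q$, this group is connected and $E$ is elementary, with $\pi_0(E)=H$. Kummer theory, \eqref{eq: VQ} and \eqref{eq: characters} now give
\begin{equation}\label{eq: V}
V_{\FF_p}(\Gamma)=\operatorname{soc}_H(\Delta\otimes\FF_p),\qquad V_\Q(\Gamma)=L/P\ \oplus\ (k/\Q)\otimes\Delta.
\end{equation}

\subsection{Embedding problems}

\begin{prop}\label{prop: AD}
The group $\Gamma$ satisfies {\rm(A)} and {\rm(D)}.
\end{prop}
\begin{proof}
Each $\Gamma_n$ is rich by Theorem \ref{thm: FW} and Lemma \ref{lem: rich}, and an epimorphism from $\Gamma$ onto an algebraic group $B$ extends to some $\Gamma_n$. So $\Gamma$ is projective and $\dim_kk[\Gamma]\leq\kappa$. If $C$ is connected, an epimorphism $\Gamma_n\to C^\kappa\rtimes B$ over $B$ remains surjective on $\Gamma$, because $\Gamma\supseteq\Gamma_n^o$. If $B$ and $C$ are finite, we apply Theorem \ref{thm: Douady} to $K_n$. For ordinary $a$ the basis element $g_a$ lies in $\pi_0(\Gamma)$. We define $\pi_0(\Gamma_n)\to C^\kappa\rtimes B$ as in the proof of Lemma \ref{lem: rich}, using only such $g_a$ to generate the copies of $C$. The restriction to $\pi_0(\Gamma)$ is then surjective. This proves (A).

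Let $(S,\rho)$ be a type over $H$. Then $\rho$ comes from $\Gal(F(x^{1/m})/F)$ for some $m$, where $m=1$ in cases (S) and (G) and $m$ is prime to $d$ in case (M). As $\Gamma_0$ is rich, there is a morphism $f\colon\Gamma_0\to\Aut(S)$ that lifts $\rho$ and whose image contains $S$. We call $f$ \emph{singular} at $c$ if it is nontrivial on the formal local differential Galois groups at $c$.

Given $c\in k^\times$, we can choose $f$ singular at $c$. Indeed, if $f$ is singular somewhere on $k^\times$, we pull it back along a dilation. Otherwise it comes from a connection on $\Gm$ with noncommutative Galois group. This connection is irregular at $0$ or $\infty$, and so $S$ is connected. We then pull back along $x(x-c)^{\pm m}$, with the sign chosen so that $c$ maps to the irregular point. This preserves the identity component of the image. Both substitutions preserve the class of $x$ modulo $m$-th powers, so the new morphism still lifts $\rho$.

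Now let $c$ be ordinary. All local groups at $c$ lie in $\Gamma$. Their images generate a nontrivial normal subgroup of $f(\Gamma_0)$ inside $S$, hence $S$ itself. So $f|_\Gamma$ defines a realization.

To a realization we attach a finite set of ordinary grand orbits. We extend the morphism to some $\Gamma_n$ and take the ordinary grand orbits in which it has a singular point, in the coordinate $x_n$. As $\f$ is unramified on these orbits, the set does not depend on the choices and is invariant under $\s$. We have just seen that these finite sets cover all $\kappa$ ordinary grand orbits. This proves (D).
\end{proof}

\subsection{Periodic differential modules}

\begin{prop}\label{prop: B}
The periodic irreducible representations of $\Gamma$ are the characters attached to $e^{\omega x}$ with $\omega\in k$ in case {\rm(S)}, to $x^\alpha$ with $\alpha\in k$ in case {\rm(Q)}, and to $x^\alpha$ with $\alpha\in\Q$ in case {\rm(M)}. In case {\rm(G)} only the trivial one is periodic. In particular, {\rm(B)} holds.
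\end{prop}
\begin{proof}
The listed characters are periodic. Conversely, let $\mathcal M$ be an irreducible differential module over $K$ that is isomorphic to its transform under $\s^m$, with $m$ even. After applying a power of $\s$ we may assume that $\mathcal M$ and the isomorphism are defined over $F$. So $\psi^*\mathcal M\simeq\mathcal M$ over $F$, where $\psi$ is the $m$-th iterate of $\f$.

In the first three cases we apply \cite[Theorem 2]{SS}. It states that such a module is given in a suitable basis by $y'=Ay$ in case (S) and by $xy'=Ay$ in cases (Q) and (M), with $A$ constant, and that the eigenvalues of $A$ are rational in case (M). The claim follows.

In case (G), pulling back along $\psi$ multiplies the sum of the local irregularities by $\deg\psi>1$. So $\mathcal M$ is regular singular. All data are defined over a countable algebraically closed subfield $k_0$ of $k$, which we embed in $\C$. Suppose that $\mathcal M$ is nontrivial. Then its local system of solutions is nontrivial and, outside a finite set, isomorphic to its pullback along $\psi$. The local system and the isomorphism are defined over a finitely generated subring of $\C$. We reduce modulo a maximal ideal at which the monodromy stays nontrivial. The result is a local system over a finite field that is again isomorphic to its pullback.

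Its splitting cover is finite and branched over points of $\PP^1(k_0)$, so it is defined over $k_0$. We obtain a nontrivial finite Galois extension $F'/F$ with $\s^m(F')F=F'$. It follows that $F'K_{mj}=\s^{-mj}(F')$ has degree $[F':F]$ over $K_{mj}$ for all $j$. So $F'K$ is a nontrivial periodic finite Galois extension of $K$, contrary to (G).
\end{proof}

\subsection{Divisors and polar parts}
Let $\Sigma$ be a union of grand orbits. A \emph{local sum} on $\Sigma$ is a semisimple $H$-module $W=\bigoplus_{a\in\Sigma}W_a$ with a linear map $\s\colon W\to W$ that satisfies \eqref{eq: semilinear} and
$$\s(W_a)\subseteq\bigoplus_{\f(b)=a}W_b.$$
For $\f(b)=a$ we write $\s_{ba}\colon W_a\to W_b$ for the component of $\s$. The direct limit $W[\s^{-1}]$ of $W\xrightarrow{\s}W\xrightarrow{\s}\cdots$ is a $\s$-module.

\begin{lem}\label{lem: local}
Let $W$ be a local sum on $\Sigma$.
\begin{enumerate}[\rm(i)]
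\item If $\Sigma\subseteq Z$ and all $\s_{ba}$ are injective, then $W[\s^{-1}]$ is induced from a submodule that contains at least one $W_a$ from each grand orbit in $\Sigma$.
\item If $H=1$ and all $W_a$ have finite dimension, then $W[\s^{-1}]$ is the direct sum of a free $\FF[\s^{\pm1}]$-module and a torsion module.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $\Sigma$ is one grand orbit. Suppose first that it has no periodic point. Fix $a\in\Sigma$, and give $W_b$ the degree $n-m$ if $\f^n(b)=\f^m(a)$. This is well defined, and $\s$ has degree one. So $W[\s^{-1}]$ is induced from its part of degree zero, and both claims follow. From now on let $\Sigma$ contain a cycle $C$.

(i) Since $\Sigma$ is infinite, we can choose a section $s\colon\Sigma\to\Sigma$ of $\f$ with $s(C)\not\subseteq C$. Then some $c\in C$ is not in the image of $s$. If $b=s(a)$, let $Q_b$ be a complement of the submodule $\s_{ba}(W_a)$ in $W_b$. For all other $b$ let $Q_b=W_b$. Let $\tau\colon W\to W$ vanish on $Q=\bigoplus_b Q_b$ and be inverse to $\s_{s(a)a}$ on the image of this map. Then $\tau\s=\mathrm{id}$ and $\ker\tau=Q$, so $W=Q\oplus\s W$.

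We have $\tau(W_b)\subseteq W_{\f(b)}$ and $\tau(W_c)=0$. Every forward orbit in $\Sigma$ passes through $c$, so $\tau$ is locally nilpotent. Therefore $w=\sum_{n\geq0}\s^n(1-\s\tau)\tau^nw$ for all $w$, and $W=\bigoplus_{n\geq0}\s^nQ$. Thus $W[\s^{-1}]$ is induced from $Q\supseteq W_c$.

(ii) Grade $W$ by the number of steps that a point needs to reach $C$. Let $W'$ be the $\FF[\s]$-submodule generated by the part $W_C$ of degree zero. If $\beta$ is the component of $\s|_{W_C}$ of degree one, then $W'=W_C\oplus\bigoplus_{n\geq0}\s^n\beta(W_C)$ is a graded subspace. On $W/W'$ the map $\s$ has degree one, so $(W/W')[\s^{-1}]$ is a free $\FF[\s^{\pm1}]$-module. Hence $W[\s^{-1}]$ is the direct sum of this module and the finitely generated module $W'[\s^{-1}]$. The claim follows, as $\FF[\s^{\pm1}]$ is a principal ideal domain.
\end{proof}

\begin{prop}\label{prop: C}
The group $\Gamma$ satisfies {\rm(C)}.
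\end{prop}
\begin{proof}
Put $L_0=L$ in cases (S) and (Q), $L_0=F$ in case (G), and $L_0=F(x^{1/m}\mid m\text{ prime to }d)$ in case (M). Then $\s(L_0)\subseteq L_0$, $L=\bigcup_n\s^{-n}(L_0)$ and $H=\Gal(L_0/F)$. The extension $L_0/F$ is unramified over $Z$.

\medskip

\emph{Divisors.} We claim that $\operatorname{soc}_H(\Delta\otimes\FF)$ is free for $\FF=\FF_p$ and $\FF=\Q$.

In cases (S), (Q) and (M), the divisor map identifies $L_0^\times/(\Lambda\cap L_0^\times)$ with $\bigoplus_{a\in Z}D_a$. Here $D_a$ is the group of locally constant $\Z$-valued functions on the $H$-torsor of places of $L_0$ above $a$. The modules $W_a=\operatorname{soc}_H(D_a\otimes\FF)$ form a local sum with $W[\s^{-1}]=\operatorname{soc}_H(\Delta\otimes\FF)$. Each $W_a$ contains every simple module, and the $\s_{ba}$ are bijective because $\f$ is unramified on $Z$. The claim follows from Lemma \ref{lem: local}(i).

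In case (G) we have $H=1$. Let $W=\operatorname{Div}(\PP^1)\otimes\FF$ with $\s=\f^*$. Then $\Delta\otimes\FF$ is the submodule of $W[\s^{-1}]$ given by the divisors of degree zero, and it has codimension at most one. By Lemma \ref{lem: local}(ii), $W[\s^{-1}]$ modulo torsion is a free $\FF[\s^{\pm1}]$-module. Its rank is $\kappa$, by Lemma \ref{lem: local}(i) applied to the ordinary orbits. Submodules of free modules over a principal ideal domain are free. So it suffices to show that $\Delta\otimes\FF$ is torsion-free.

For $\FF=\FF_p$, a nonzero torsion element generates a finite $\s$-stable subgroup of $K^\times/K^{\times p}$. The corresponding Kummer extension contradicts (G). For $\FF=\Q$, it yields a nonzero divisor of degree zero whose iterated pullbacks span a finite-dimensional space. Its support has at least two points and a finite backward orbit. Then $\f$ is conjugate to a power map, which again contradicts (G). This proves the claim, and by \eqref{eq: V} the module $V_{\FF_p}(\Gamma)$ is free.

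\medskip

\emph{Polar parts.} Partial fractions give $L_0/k=\bigoplus_{a\in\PP^1(k)}W_a$, where $W_a$ consists of the functions with poles only above $a$, modulo constants. This is a local sum with injective $\s_{ba}$. By Lemma \ref{lem: local}(i), the points of $Z$ contribute an induced summand to $L/k$. It remains to consider the points outside $Z$.
\begin{itemize}
\item In cases (S) and (Q) they contribute exactly $P/k$.
\item In case (M) they contribute $\bigoplus_{r\in\Q^\times}kx^r$, and $\s$ permutes these lines freely.
\item In case (G) there is such a point only if $\f$ is a polynomial. Then $k[x]/k$ has the basis $\s^n(x^j)$, where $n\geq0$ and $j\geq1$ is not divisible by $\deg\f$.
\end{itemize}
So $L/P$ is induced in all cases. By the first claim and \eqref{eq: V}, $V_\Q(\Gamma)$ is free.

\medskip

\emph{Residues.} In cases (M) and (G), the periodic irreducible representations are those of $H$, by Proposition \ref{prop: B}. Since $H^2(E^o,k)=0$, formula \eqref{eq: characters} gives
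$$V_k(\Gamma)=\Hom(N,\Ga)^{E^o}=\Hom(\Gamma_L,\Ga)/\Hom(E^o,\Ga)=k\otimes\Delta.$$
This is free by the first claim.

In cases (S) and (Q), the isotypic components of $V_k(\Gamma)$ correspond to the functions $y=e^{\omega x}$ and $y=x^\alpha$ with $\alpha\in k/\Z$, respectively. They satisfy $\s(y)\in k^\times y$. For an $E$-module $A$ we have $\Hom_\Gamma(N,A)=H^1(\Gamma,A)/H^1(E,A)$, and $H^1(\Gamma,A)$ is the de Rham cohomology of the corresponding differential module. So the component of $y$ is $Ky\,dx/d(Ky)$, except that for $y=1$ in case (Q) we must divide by the class of $dx/x$.

Modulo exact forms, all poles on $Z$ can be made simple. The forms without poles on $Z$ are exact, apart from the class just mentioned. So residues identify the component of $y$ with a direct sum of lines, one for each point of $Z$. These lines are freely permuted by $\s$, with $\kappa$ orbits. Hence $V_k(\Gamma)$ is free.
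\end{proof}

\section{Main result}\label{sec: main}

\begin{thm}\label{thm: main}
Let $k$ be an algebraically closed field of characteristic zero, and let $\f$ be as in one of the cases {\rm(S)}, {\rm(Q)}, {\rm(M)}, {\rm(G)}. For every extension of $\s$ to $\widetilde F$ there is an isomorphism of $\s$-groups
$$\Gal(\widetilde F/K)\simeq E*\Fr(I\times\Z)$$
over $E=\Gal(K^{\rm el}/K)$, where $|I|=|k|$ and $\s(i,n)=(i,n+1)$.
\end{thm}
\begin{proof}
The group $E$ is elementary, and (A)--(D) hold by Propositions \ref{prop: AD}, \ref{prop: B} and \ref{prop: C}. So Theorem \ref{thm: criterion} applies.
\end{proof}

\begin{cor}\label{cor: profinite}
For a rational map $\f$ of degree at least two, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $K$ has no nontrivial finite $\s$-field extension.
\item The absolute differential Galois group of $K$ is free on a basis freely permuted by $\s$.
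\item The absolute Galois group of $K$ is free on a basis, converging to $1$, that is freely permuted by $\s$.
\end{enumerate}
\end{cor}
\begin{proof}
Theorem \ref{thm: main} shows that (i) implies (ii). Passing to component groups gives (iii). If (iii) holds, a periodic open normal subgroup contains almost all basis elements, and hence all of them. This gives (i).
\end{proof}

We turn to the remaining maps. Recall that a map $\f$ of degree at least two is a \emph{Latt\`es map} if $\s$ extends to a finite extension of $F$ of genus one. The reduction in the following proof is closely related to Pakovich's description of generalized Latt\`es maps \cite{Pak}.

\begin{cor}\label{cor: all maps}
Assume that $\f$ has infinite order and is not a Latt\`es map. Then $\Gamma$ has a $\s$-stable open normal subgroup that is isomorphic, as a $\s$-group, to $E*\Fr(I\times\Z)$, with $E$ as in one of the four cases.
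\end{cor}
\begin{proof}
If $\deg\f=1$, then $\f$ is conjugate to a map in case (S) or (Q). Let $\deg\f\geq2$, and let $K'=K(\theta)$ be a $\s$-stable finite Galois extension of $K$. For large $n$, the field $K_n(\theta)$ is Galois over $K_n$ with the same group and contains $\s(\theta)$. So $F'=\s^n(K_n(\theta))$ is Galois over $F$ with this group, $\s(F')\subseteq F'$, and $K'$ is the inversive closure of $F'$. Since $[F':\s(F')]=\deg\f\geq2$, the genus of $F'$ is at most one. By assumption it is zero. So $F'$ is rational and $\Gal(K'/K)$ embeds in $\operatorname{PGL}_2(k)$.

If the degrees $[K':K]$ are bounded, then the largest $K'$ belongs to case (G). Otherwise we can choose $K'$ with a cyclic or dihedral group that has a characteristic cyclic subgroup of order $m>\deg\f$. Its fixed field in $F'$ is a $\s$-stable field $k(u)$ with $F'=k(u^{1/m})$. By Kummer theory, $\s(u)=u^rh(u)^m$ for some $r\in\Z$ and $h\in k(u)$. This rational function has degree $\deg\f<m$, so $h$ has no zero or pole in $k^\times$. After rescaling $u$, the field $K(u)$ belongs to case (M). In both situations we conclude by Theorem \ref{thm: main}.
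\end{proof}

The exception is necessary. For a Latt\`es map, multiplication by an integer $m$ prime to $\deg\f$ on the elliptic curve gives a periodic quotient $(\Z/m\Z)^2$ of a fixed open subgroup of $\Gamma$. But all periodic finite quotients of $E*\Fr(I\times\Z)$ and of its periodic open subgroups are cyclic, by Lemma \ref{lem: types}(i).

\begin{rem}\label{rem: general}
Suppose that $\deg\f\geq2$ and that (G) fails. The proof above gives a nontrivial Galois extension $F'/F$ with $F'=\s(F')F$. Its branch locus is finite and nonempty, and it contains every unramified $\f$-preimage of each of its points. This is impossible if every point has at least two unramified preimages. So (G) holds for a general map of any degree at least four. For $k=\C$, the ramification indices of $F'/F$ make $\f$ a generalized Latt\`es map in the sense of \cite{Pak}. By \cite[Theorem 5.2]{Pak2}, a general complex map of any degree at least two is not of this kind.
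\end{rem}

\section{Difference algebraic groups as $\s$-Galois groups}

Since $\s$ acts trivially on $k$, a $\s$-algebraic group $G\leq\GL_n$ can be viewed as the proalgebraic group of all sequences $(g_0,g_1,\ldots)$ in $\GL_n$ that satisfy the difference equations of $G$, with $\s$ acting as the shift. It is \emph{$\s$-reduced} if the shift is surjective. Let $G^*$ be the $\s$-group of all two-sided sequences satisfying these equations. An element of $G^*$ is \emph{finitely supported} if almost all of its entries are $1$. For $\s$-reduced $G$, equivariant epimorphisms from a $\s$-group onto $G$ correspond bijectively to equivariant epimorphisms onto $G^*$.

A linear differential equation over $F$ with fundamental matrix $\mathcal Y\in\GL_n(\widetilde F)$ defines a representation $r$ of $\Gamma_0$ by $g(\mathcal Y)=\mathcal Yr(g)$. Then $g(\s^i\mathcal Y)=\s^i(\mathcal Y)\,r(\s^i(g))$. Its \emph{$\s$-Galois group} is the image of $g\mapsto(r(\s^i(g)))_{i\geq0}$. In cases (S), (Q) and (M) this is the group of \cite{DHW}, after rescaling $\de$. In case (G) we take it as the definition. Every $\s$-Picard-Vessiot extension is a union of Picard-Vessiot extensions, so it arises in this way for a suitable extension of $\s$ to $\widetilde F$. Thus the $\s$-Galois groups over $F$ are the $\s$-algebraic groups that are equivariant quotients of $\Gamma_0$ for some extension of $\s$.

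\begin{cor}\label{cor: inverse}
In each of the four cases, a $\s$-reduced $\s$-algebraic group $G$ is a $\s$-Galois group over $k(x)$ if and only if $G^*$ is generated by the image of an equivariant morphism $E\to G^*$ together with the $\s$-orbits of finitely many finitely supported elements. In case {\rm(Q)}, the action of $\s$ on $E$ may be taken with respect to any compatible system of roots of $q$.
\end{cor}
\begin{proof}
Let $\Gamma_0\to G$ be an equivariant epimorphism. Since $G$ is $\s$-reduced, every $\Gamma_m=\s^m(\Gamma_0)$ maps onto $G$, and by compactness so does $\Gamma$. Theorem \ref{thm: main} gives an equivariant epimorphism $E*\Fr(I\times\Z)\to G^*$. Its zeroth coordinate kills almost all basis elements. So the basis elements map to finitely supported sequences, and almost all orbits map to $1$.

Conversely, generators as in the statement define an equivariant epimorphism $\Gamma\to G$. Extend its zeroth coordinate to a representation $r$ of some $\Gamma_m$. The defining ideal of $G$ is finitely generated as a difference ideal \cite[Section 4]{Wfin}, say by equations of order at most $s$. For large $m$, the groups $\Gamma_m$ and $\Gamma$ have the same image under $(r,r\s,\ldots,r\s^s)$. As $\s(\Gamma_m)\subseteq\Gamma_m$, the map $(r\s^i)_{i\geq0}$ then takes $\Gamma_m$ onto $G$. We compose it with the equivariant isomorphism $\s^m\colon\Gamma_0\to\Gamma_m$.
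\end{proof}

\begin{ex}
If $G$ is a linear algebraic group $\mathcal G$ viewed as a $\s$-algebraic group, then $G^*=\mathcal G^\Z$. This group is generated by the orbits of finitely many elements supported at $0$. So $G$ occurs in all four cases and over every $k$. Case (S) over $\C$ is \cite[Theorem 5.2]{BW}.

If $G$ is a proper nontrivial $\s$-reduced subgroup of $\Ga$, then $G^*$ is the solution space of a linear recurrence and has no nonzero finitely supported element. So it occurs only if it is a quotient of $E$. In cases (S) and (G) no such group occurs. In case (Q) only $\{\s(g)=g\}$ occurs, and in case (M) only $\{\s(g)=dg\}$.
\end{ex}

The theorem also shows how a given $\s$-Picard-Vessiot extension can be enlarged.

\begin{cor}
In each of the four cases, let $B$ and $C$ be $\s$-reduced $\s$-algebraic groups, with $B$ acting on $C$. Assume that $C^*$ is generated by the orbits of finitely many finitely supported elements, as is the case for linear algebraic groups. Then every equivariant epimorphism $\Gamma\to B^*$ lifts to an equivariant epimorphism $\Gamma\to(C^*)^\kappa\rtimes B^*$. In other words, every split embedding problem over $K$ with kernel $C$ has $\kappa$ independent solutions.
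\end{cor}
\begin{proof}
As in the proof of Corollary \ref{cor: inverse}, the given epimorphism kills all but finitely many orbits $\{i\}\times\Z$ of the basis. Among the orbits that are killed choose $\kappa$ disjoint, sufficiently large finite collections. Map the $j$-th collection equivariantly onto the generating orbits of the $j$-th copy of $C^*$. On $E$ and on the other basis elements keep the given map. By Theorem \ref{thm: main} this defines the required epimorphism.
\end{proof}

\end{document}
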